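# Flashes and rainbows: a threshold independent of the rainbow length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(l,k)$ be the largest $n$ for which the edges of the complete graph on $\{1,\dots,n\}$ can be coloured with no monotone monochromatic path of length $l$ and no monotone rainbow path of length $k$. Lefmann, Rödl and Thomas conjectured in 1992 that $f(l,k)=l^{k-1}$. This was known for $l\ge k^3(\log k)^{1+o(1)}$. We prove it for every $k$ as soon as $l$ exceeds an absolute constant. We also prove that $f(l,k)=O(l^{k-1})$ uniformly in $l$ and $k$, which removes a factor $k(\log k)^{1+o(1)}$ from the previous general bound. For arbitrary tournaments we obtain the same uniform bound when $l\ge3$, and a stability theorem when $l$ is large.

## 1. Introduction

Colour the edges of a tournament with any number of colours. An *$l$-flash* is a directed walk with $l$ edges, all of the same colour. A *$k$-rainbow* is a directed walk with $k$ edges of distinct colours. Let $t(l,k)$ be the largest order of an edge-coloured tournament with no $l$-flash and no $k$-rainbow. The same maximum over transitive tournaments is $f(l,k)$.

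Order $\{1,\dots,l\}^{k-1}$ lexicographically and colour each pair by the first coordinate in which it differs. This shows that
$$t(l,k)\ge f(l,k)\ge l^{k-1}.$$
Lefmann, Rödl and Thomas [5] conjectured that $f(l,k)=l^{k-1}$. Girão, Illingworth, Michel, Savery and Scott [3] conjectured the same for $t(l,k)$.

### Previous results

To our knowledge, the best previous results are the following.

* Lefmann, Rödl and Thomas [5] proved $f(l,k)=l^{k-1}$ when $l\le2$, when $k\le4$, and when $l\ge(3k)^{2k}$.
* Jiang and Mubayi [4] proved $f(l,k)\le(1+1/\sqrt l)^{k-4}\,l^{k-1}$ for $k\ge4$.
* Girão, Illingworth, Michel, Savery and Scott [3] proved $f(l,k)=l^{k-1}$ for $l\ge C_\varepsilon k^3(\log k)^{1+\varepsilon}$. They also proved $t(l,k)\le D_\varepsilon k(\log k)^{1+\varepsilon}\,l^{k-1}$ for $k\ge2$, and, for all $l$ and $k$,
$$t(l,k)\le(1+2/\sqrt l)^k\,l^{k-1}.\tag{1}$$

### New results

Our main theorem removes the dependence of the threshold on $k$.

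**Theorem 1.** *There is an absolute constant $l_0$ such that, for all $l\ge l_0$ and all $k\ge1$,*
$$f(l,k)=l^{k-1}\qquad\text{and}\qquad t(l,k)\le l^{k-1}+l^{k-2}+\dots+1.$$

For the finitely many remaining values of $l$, we prove the conjecture of [5] up to a constant factor.

**Theorem 2.** *There is an absolute constant $K_0$ such that $t(l,k)\le K_0\,l^{k-1}$ for all $l\ge3$ and $k\ge1$. Consequently $f(l,k)\le K_0\,l^{k-1}$ for all $l,k\ge1$.*

This answers [3, Problem 5.1], which asks whether $f(l,k)=o(k)\cdot l^{k-1}$. We also show that a colouring within a constant factor of the extremal size essentially uses only $k-1$ colours.

**Theorem 3.** *For every $\delta>0$ there is $l_\delta$ such that the following holds for all $l\ge l_\delta$ and $k\ge2$. Suppose a tournament on at least $\delta l^{k-1}$ vertices has no $l$-flash and no $k$-rainbow. Then one can delete at most $2l^{k-2}$ vertices so that at most $k-1$ colours remain.*

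The constants are effective but very large. The equality $f(l,k)=l^{k-1}$ for $3\le l<l_0$, and the exact value of $t(l,k)$, remain open in general.

### Method and credit

We use two ideas from [3, 5]: splitting the vertices by the length of the longest flash ending there, and finishing with a "robust" vertex, at which long rainbows avoiding any prescribed colour start and end.

There are two main new ingredients. Section 3 shows that in a tournament with $d$ colours all but $18l^{d-1}$ vertices are robust, with no factor depending on $d$. Sections 4–6 find a constant proportion of the vertices that spans only $k-1$ colours. They do so by building a rainbow from both ends at once, so that a colour that is expensive to collect at one end can be collected at the other.

## 2. Preliminaries

From now on $l\ge3$, and every tournament is finite, edge-coloured and has no $l$-flash. We write $c(uv)$ for the colour of the edge from $u$ to $v$. For a walk $P$, we write $c(P)$ for its colour set and $|P|$ for its number of edges. A single vertex is a rainbow of length $0$.

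Let $C$ be a set of colours. A *$C$-rainbow* is a rainbow whose colour set is exactly $C$. A vertex set is *$C$-coloured* if all edges inside it have colours in $C$, and *$C$-free* if none do. The *dual* of a statement is obtained by reversing all edges.

Put $\tau(j)=t(l,j+1)$ for $j\ge0$, and $\tau(-1)=0$. Thus a set in which every rainbow has length at most $j$ has at most $\tau(j)$ vertices. Clearly $\tau(0)=1$. Since $1+2/\sqrt l\le l$, the bound (1) gives
$$\tau(j)\le l^{2j+1}.\tag{2}$$

For a vertex set $S$ and a colour $a$, let $I_a(S)$ be the set of heads, and $O_a(S)$ the set of tails, of the $a$-edges inside $S$. Let $h_a^S(v)\in\{0,\dots,l-1\}$ be the length of the longest flash of colour $a$ in $S$ ending at $v$. This function increases strictly along $a$-edges in $S$, and it is nonzero exactly on $I_a(S)$. Its level sets, and those of its dual, give two facts.

* **(L1)** The set $I_a(S)$ splits into $l-1$ sets that are $a$-free, and $S\setminus I_a(S)$ is $a$-free. The same holds for $O_a(S)$.
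* **(L2)** For any colour set $W$, the set $S$ splits into at most $l^{|W|}$ sets that are $W$-free. In particular, a $C$-coloured set has at most $l^{|C|}$ vertices.

We use three classical results.

* **Rédei [6].** Every tournament has a directed Hamilton path.
* **Gallai [2], Roy [7].** A digraph of chromatic number $\chi$ has a directed path on $\chi$ vertices.
* **Erdős–Rado [1]**, combined with the fact that large tournaments have large transitive subtournaments. There is an absolute constant $n_0$ such that any $n_0$ vertices contain a *canonical* transitive subtournament on $10$ vertices. This means that one of the following holds in it: all edges have the same colour; all edges have distinct colours; two edges have the same colour exactly when they have the same tail; or two edges have the same colour exactly when they have the same head.

## 3. Tournaments with few colours

Let $J_b(R)=R\setminus(I_b(R)\cup O_b(R))$ be the set of vertices of $R$ that meet no $b$-edge inside $R$. The first lemma is a Kraft-type inequality in the spirit of [3, Lemma 2.1].

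**Lemma 3.1.** *If $R$ is $C$-coloured and $|C|=j$, then $\sum_{b\in C}|J_b(R)|\le l^{j-1}$.*

*Proof.* To each $v\in R$ assign the set of all $z\in\{0,\dots,l-1\}^C$ such that $z_b=h_b^R(v)$ whenever $v\notin J_b(R)$. The sets assigned to two different vertices are disjoint, because they disagree in the coordinate given by the colour of the edge joining them. If $v$ lies in exactly $i(v)$ of the sets $J_b(R)$, it follows that $\sum_v l^{i(v)}\le l^j$. Now use $l^i\ge li$ for integers $i\ge0$. ∎

The extra label $\circ$ in the next lemma is what makes its induction work.

**Lemma 3.2.** *Suppose $\tau(i)\le2l^i$ for all $i<j$. Let $S$ be $C$-coloured, where $|C|=j\ge0$. Give each $v\in S$ a label $\lambda(v)\in C\cup\{\circ\}$, where $\circ$ is not a colour, and write $S_b=\lambda^{-1}(b)$. Suppose that, for every $v\in S$, no $(C\setminus\{\lambda(v)\})$-rainbow in $S$ starts at $v$. Then*
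$$|S|+|S_\circ|\le9l^{j-1}.$$

*Proof.* We use induction on $j$. If $j=0$ then $S$ is empty, since an $\emptyset$-rainbow starts at every vertex.

Let $j\ge1$ and fix $b\in C$. We construct $l$ disjoint labelled sets that satisfy the hypothesis with $C\setminus\{b\}$ in place of $C$.

The first $l-1$ sets are the $b$-free parts of $O_b(S)$ given by (L1). In them, change the label $b$ to $\circ$ and keep all other labels. For a vertex of $S_b$ the new hypothesis follows immediately from the old one. For any other vertex it holds because a rainbow in one of these parts can be extended at its end by a $b$-edge of $S$.

The last set is contained in the $b$-free set $S\setminus O_b(S)$. A vertex $w\in S\setminus O_b(S)$ is included in the following two cases.

* If $\lambda(w)=b$, include $w$ with label $\circ$.
* Otherwise, if there is a $b$-edge $vw$ with $v\in S\setminus S_b$, include $w$ with label $\lambda(v)$. Choose $v\in S_\circ$ if possible.

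In the second case, a forbidden rainbow starting at $w$ could be preceded by $vw$ to give a forbidden rainbow starting at $v$. So this set also satisfies the hypothesis.

Every vertex of $S$ outside $J_b(S\setminus S_b)$ lies in one of the $l$ sets. Every vertex of $S_b$ and every vertex of $S_\circ\setminus J_b(S_\circ)$ receives the label $\circ$. Summing the induction hypothesis over the $l$ sets gives
$$|S|+|S_\circ|+|S_b|-|J_b(S_\circ)|-|J_b(S\setminus S_b)|\le9l^{j-1}.\tag{3}$$

We now average over $b$. By Lemma 3.1, $\sum_b|J_b(S_\circ)|\le l^{j-1}$. To bound the last term, let $C'$ be a uniformly random subset of $C$ and put $R=\{v\in S:\lambda(v)\notin C'\}$. Let $w\in J_b(S\setminus S_b)$. With probability at least $1/4$ we have $b\in C'$ and $\lambda(w)\notin C'$, and then $w\in J_b(R)$. Applying Lemma 3.1 to $R$ and taking expectations gives $\sum_b|J_b(S\setminus S_b)|\le4l^{j-1}$. Hence the average of (3) yields
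$$|S|+|S_\circ|+\frac{|S|-|S_\circ|-5l^{j-1}}{j}\le9l^{j-1}.\tag{4}$$

The set $S_\circ$ contains no $j$-rainbow, so $|S_\circ|\le\tau(j-1)\le2l^{j-1}$. If $|S|+|S_\circ|>9l^{j-1}$, then $|S|-|S_\circ|>5l^{j-1}$, which contradicts (4). ∎

The way we use the robust vertex in the next proof follows [3, Lemma 3.3].

**Corollary 3.3.** *Let $d\ge1$ and suppose $\tau(i)\le2l^i$ for all $i<d$. Let $T$ have no $(d+1)$-rainbow, and let $Z$ be a $C$-coloured set in $T$ with $|C|=d$ and $|Z|>18l^{d-1}$. Then:*

1. *there is a vertex $u$ such that every edge with colour outside $C$ goes from an in-neighbour of $u$ to an out-neighbour of $u$;*
2. *deleting at most $\tau(d-1)$ vertices from $T$ leaves a $C$-coloured set.*

*Proof.* Consider the vertices $v\in Z$ for which there is $a\in C\cup\{\circ\}$ such that no $(C\setminus\{a\})$-rainbow starts at $v$. Label each by such an $a$. By Lemma 3.2 there are at most $9l^{d-1}$ of them. The dual bound also holds. So there is $u\in Z$ such that, for every $a\in C\cup\{\circ\}$, one $(C\setminus\{a\})$-rainbow starts at $u$ and one ends at $u$.

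Since a $C$-rainbow ends at $u$, every edge leaving $u$ has its colour in $C$. By the choice of $u$, a $C$-rainbow therefore ends at every out-neighbour of $u$ as well. So the tail of any edge with colour outside $C$ is an in-neighbour of $u$. Dually, its head is an out-neighbour of $u$.

Let $H$ be the set of heads of such edges. Both $H$ and its complement are $C$-coloured. A $d$-rainbow in $H$ could be preceded by an edge with colour outside $C$, so there is none. Hence $|H|\le\tau(d-1)$. ∎

The following lemma gives the exact bound in the transitive case.

**Lemma 3.4.** *Let $X$ and $Y$ be disjoint $C$-coloured sets, with all edges between them directed from $X$ to $Y$. If $|X|+|Y|>l^{|C|}$, then $X\cup Y$ contains a $(|C|+1)$-rainbow that starts in $X$ and ends in $Y$.*

*Proof.* If $C=\emptyset$, both sets are singletons and the edge between them suffices.

Otherwise fix $a\in C$. For $0\le i\le l-1$, let $X_i=\{x\in X:h_a^X(x)=i\}$. Let $Y_i$ be the set of $y\in Y$ for which the longest flash of colour $a$ in $Y$ starting at $y$ has length $l-1-i$. An $a$-edge from $X_i$ to $Y_i$ would create an $l$-flash, so $X_i\cup Y_i$ is $a$-free.

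For some $i$ we have $|X_i|+|Y_i|>l^{|C|-1}$. By induction, $X_i\cup Y_i$ contains a $|C|$-rainbow from $X_i$ to $Y_i$. If $i\ge1$, prepend an $a$-edge of $X$. If $i=0$, append an $a$-edge of $Y$. ∎

## 4. Building a rainbow from both ends

In this section and the next, $T$ has no $(d+1)$-rainbow.

A vertex $x$ *receives* a colour set $A$ if an $A'$-rainbow ends at $x$ for every $A'\subseteq A$. Dually, $y$ *sends* $B$ if a $B'$-rainbow starts at $y$ for every $B'\subseteq B$. If all vertices of a set $X$ receive $A$, then all vertices of $I_a(X)$ receive $A\cup\{a\}$.

Suppose $x$ receives $A$, $y$ sends $B$, and $P$ is a rainbow from $x$ to $y$. We can prepend to $P$ an $(A\setminus c(P))$-rainbow and append a $(B\setminus(A\cup c(P)))$-rainbow. Therefore
$$|A\cup B\cup c(P)|\le d.\tag{5}$$

**Definition.** Let $s,s'\ge1$. An *$(s,s')$-frame of rank $r$* consists of:

* a vertex $o$ and nonempty vertex sets $X,Y$;
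* colour sets $A,B,U,F$ with $A\cup B\subseteq U$ and $|F|\le7$;
* for each $x\in X$, a list of $s$ rainbows from $x$ to $o$, called its *left links*;
* for each $y\in Y$, a list of $s'$ rainbows from $o$ to $y$, called its *right links*.

A list may contain repetitions. A colour on a link is *loose* if it is not in $U\cup F$. We require the following.

* **(F1)** $X$ and $Y$ are $U$-free, every $x\in X$ receives $A$, and every $y\in Y$ sends $B$.
* **(F2)** Each link has at most two loose colours. No two entries of the same list share a loose colour.
* **(F3)** For every left link $P$ and every right link $Q$, the concatenation $PQ$ is a rainbow and $|A\cup B\cup(c(PQ)\cap U)|\ge r$.

The definition is self-dual, and $r\le d$ by (5). A frame remains a frame of the same rank if we shrink $X$, $Y$ or the lists, keeping them nonempty. We may also enlarge $U$, provided $X$ and $Y$ stay $U$-free.

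Fix weights $\xi,\zeta\ge1$ with $\xi+\zeta\le11$. The *potential* of a frame is
$$\Phi=(l^r|X|)^{\xi}\,(l^r|Y|)^{\zeta}.$$
We also fix the absolute constants
$$m=4000,\qquad \eta=\bigl(24000\,m^2(100m)^m\bigr)^{-1}.$$

We give two ways to increase the rank. Both keep $o$ and $F$, enlarge $U$, and replace $X,Y$ by subsets. The first uses a popular colour.

**Lemma 4.1.** *Suppose that either*

*(a) $\xi=\zeta=1$ and $\varepsilon=1/3$, or*

*(b) $l\ge2\eta^{-10}$ and $\varepsilon=\eta$.*

*Suppose a frame of rank $r$ has $|I_a(X)|\ge\varepsilon|X|$ or $|O_a(Y)|\ge\varepsilon|Y|$ for some colour $a$. Then there is a frame of rank $r+1$ and no smaller potential. Its vertices keep their links, and $A\cup B$ gains exactly the new colour $a$.*

*Proof.* By (F1), $a\notin U$. Put $\alpha=|I_a(X)|/|X|$ and $\beta=|O_a(Y)|/|Y|$. By duality, which exchanges the weights, we may assume $\alpha\ge\beta$. Thus $\alpha\ge\varepsilon$.

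By (L1) there is an $a$-free set $X'\subseteq I_a(X)$ with $|X'|\ge\alpha|X|/(l-1)$. Add $a$ to $A$ and to $U$. Together with any nonempty $a$-free set $Y'\subseteq Y$, this gives a frame of rank $r+1$.

If $\alpha\ge1-1/l$, choose $Y'$ with $|Y'|\ge|Y|/l$. The potential does not decrease.

Otherwise take $Y'=Y\setminus O_a(Y)$. The potential is multiplied by at least
$$g(\alpha)=\Bigl(\frac{\alpha l}{l-1}\Bigr)^{\xi}\bigl(l(1-\alpha)\bigr)^{\zeta}.$$
The function $\log g$ is concave and $g(1-1/l)=1$, so it suffices to check that $g(\varepsilon)\ge1$. In case (a), $g(1/3)=2l^2/(9(l-1))\ge1$ because $(2l-3)(l-3)\ge0$. In case (b), $g(\eta)\ge\eta^{10}l/2\ge1$. ∎

The second way lengthens the links. Call a set $X$ *scattered* if each colour appears on at most $\eta|X|^2$ edges of $X$, and $X$ contains at most $\eta|X|^3$ flashes of length two.

**Lemma 4.2.** *Consider a $(2,s')$-frame of rank $r$ with $s'\le3$. Suppose that $|X|\ge2$, that $X$ is scattered, and that $|I_a(X)|\le|X|/3$ and $|O_a(Y)|\le|Y|/3$ for every colour $a$. Then there is a $(2,s')$-frame of rank $r+m$ whose potential is larger by a factor of at least $l^{10}$. The remaining vertices of $Y$ keep their right links.*

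*Proof.* Put $N=|X|$. Since $X$ is scattered and contains an edge, $N\ge\eta^{-1/2}>100m$.

**Step 1: two different exits from a vertex.** In this step, neighbours are taken inside $X$. Call a vertex *rich* if it has at least $N/100$ out-neighbours. Any $i$ vertices span a tournament of average out-degree $(i-1)/2$, so at most $N/50+1\le0.03N$ vertices are not rich.

At least $N/20$ vertices $w$ have at least $0.45N$ out-neighbours. Otherwise $X$ would have at most $0.4775N^2<\binom N2$ edges. Each such $w$ has at least $0.42N$ rich out-neighbours, and at most $N/3$ outgoing edges of any one colour.

Call $(w,v_0,v_1)\in X^3$ a *fork* if $wv_0$, $wv_1$ and $v_0v_1$ are edges, $c(wv_0)\ne c(wv_1)$, and $v_1$ is rich. The number of forks is at least
$$\frac N{20}\cdot\frac{0.42N\cdot0.08N}{2}\ge\frac{N^3}{2000}.$$

**Step 2: a random continuation.** By Rédei's theorem applied to $m$-subsets of its out-neighbourhood, each rich vertex starts at least $\binom{\lceil N/100\rceil}{m}\ge(N/(100m))^m$ walks of length $m$ in $X$.

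Choose $w,v_0,v_1\in X$ and $y\in Y$ independently and uniformly. If $v_1$ is rich, choose $M=v_1v_2\dots v_{m+1}$ uniformly among the walks of length $m$ in $X$ starting at $v_1$.

Call $y$ *light* if $y\in O_{c(e)}(Y)$ for at most $m/2$ of the $m$ edges $e$ of $M$. Given $w$, $v_0$ and $M$, the expected number of such edges is at most $m/3$. By Markov's inequality, $y$ is light with conditional probability at least $1/3$. So, with probability at least $1/6000$, the triple $(w,v_0,v_1)$ is a fork and $y$ is light.

When the triple is a fork, consider the walks $wv_0M$ and $wM$. A *clash* is any of the following events:

1. two edges of one of these walks have the same colour;
2. an edge of these walks has a colour in $F$, or a loose colour of a right link of $y$;
3. an edge of these walks, other than their last edge, has a loose colour of a left link of $v_{m+1}$.

Specify the edge or edges involved and, in items 2 and 3, which of the at most $7+6+4$ forbidden colours is involved. This gives at most $2\binom{m+2}2+17(m+3)\le2m^2$ events.

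Suppose for a moment that $w,v_0,\dots,v_{m+1},y$ were all independent and uniform. Then each of these events would have probability at most $\eta$. For two consecutive edges, this is the bound on flashes of length two. In every other case, one pair must be an edge whose colour is determined by variables independent of that pair, so the bound on the size of a colour class applies.

In the actual experiment, each outcome $(w,v_0,\dots,v_{m+1},y)$ is at most $(100m)^m$ times as likely as under the uniform distribution. So a clash has probability at most $2m^2(100m)^m\eta=1/12000$.

We can therefore fix $v_0$ and $M$ so that at least $|X||Y|/12000$ pairs $(w,y)$ are *good*. This means that $(w,v_0,v_1)$ is a fork, $y$ is light, and there is no clash.

**Step 3: the new links.** By (F2), $v_{m+1}$ has a left link $P$ on which the last colour of $M$ is not a loose colour. No colour inside $X$ belongs to $U$. It follows that, for every good pair $(w,y)$, the walks
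$$wv_0MP\qquad\text{and}\qquad wMP\tag{6}$$
are rainbows that share no colour with any right link of $y$.

To make this hold on a product set, put each colour independently and uniformly into one of two classes. Let $X_1$ consist of those $w$ that lie in a good pair and have $c(wv_0)$ and $c(wv_1)$ in the first class. Let $Y_1$ consist of those $y$ that lie in a good pair and have all loose colours of their right links in the second class.

Each good pair lies in $X_1\times Y_1$ with probability at least $2^{-8}$. Since $2^8\cdot12000<3^{14}$, some choice of classes gives
$$|X_1|\ge l^{-14}|X|\qquad\text{and}\qquad|Y_1|\ge l^{-14}|Y|.$$
Only the first edge of each walk in (6) depends on $w$. So for *all* $w\in X_1$ and $y\in Y_1$, these walks are rainbows that share no colour with the right links of $y$. We take them as the new left links of $w$.

**Step 4: the potential.** Let $W$ consist of $c(M)$, the colour $c(v_0v_1)$, and the loose colours of $P$. Then $|W|\le m+3$. By (L2), there is a $W$-free set $X'\subseteq X_1$ with $|X'|\ge l^{-m-17}|X|$.

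For each $y\in Y_1$ and each $a\in c(M)$, record the length of the longest flash of colour $a$ in $Y$ starting at $y$. As $y$ is light, the resulting vector has at most $m/2$ nonzero entries. The number of such vectors is at most
$$2^m(l-1)^{m/2}\le l^{0.95m}.$$
Here $2\sqrt{l-1}\le l^{0.95}$ is checked directly for $l=3,4$, and follows from $l^{0.45}\ge2$ for $l\ge5$. Vertices with the same vector form a $c(M)$-free set. Applying (L2) to the at most three other colours of $W$, we obtain a $W$-free set $Y'\subseteq Y_1$ with $|Y'|\ge l^{-0.95m-17}|Y|$.

Replace $X,Y,U$ by $X',Y',U\cup W$. Then (F1) holds. The only possible loose colours on the two new links of $w$ are $c(wv_0)$ and $c(wv_1)$ respectively. These are distinct, so (F2) holds. Every new left link contains $P$ and the $m$ colours of $M$, which were not in $U$. So (F3) holds with rank $r+m$. The potential is multiplied by at least
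$$l^{\,\zeta m/20-17(\xi+\zeta)}\ge l^{200-187}\ge l^{10}.\qquad∎$$

## 5. Finding a first frame

The main obstacle to giving each vertex two links is the structure in the next lemma. We show that it has a large part on which the label is constant.

**Lemma 5.1.** *For every $\sigma>0$ there is a positive integer $\Lambda$, depending only on $\sigma$, with the following property. Let $K>0$ and suppose $\tau(j)\le Kl^j$ for all $j<d$. Let $|S|\ge\sigma Kl^{d-6}$, and label each $v\in S$ with a colour $b(v)$. Suppose that every edge $uv$ in $S$ with $b(u)\ne b(v)$ has colour $b(u)$ or $b(v)$. Then some label is used on at least $|S|/(2\Lambda l^3)$ vertices.*

*Proof.* Let $n_1\ge n_2\ge\dots$ be the sizes of the nonempty label classes. We claim that, for $\nu\ge9$,
$$n_\nu\le16\nu^3l\,e^{-(\sqrt\nu-3)/(2l)}\,Kl^d.\tag{7}$$

Let $a_1,\dots,a_\nu$ be the labels of the $\nu$ largest classes, and write $h_i=h_{a_i}^S$. In the $i$th class choose a subset $S_i$, with $|S_i|\ge n_\nu/l$, on which $h_i$ has a constant value $e_i$.

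Say that $j$ *blocks* $i$ if $h_j$ never takes the value $e_j$ on $S_i$. Of any two distinct indices, one blocks the other. Otherwise a vertex of $S_i$ and a vertex of $S_j$ would agree in both $h_i$ and $h_j$, although the edge between them has colour $a_i$ or $a_j$.

Choose $v_i\in S_i$ independently and uniformly. For distinct $i,j,j'$, classify the vertices of $S_i$ by the directions and colours of the edges joining them to $v_j$ and $v_{j'}$. There are at most $16$ types. So the probability that fewer than $|S_i|/(16\nu^3)$ vertices have the type of $v_i$ is at most $\nu^{-3}$. There are fewer than $\nu^3$ triples, so we can fix the $v_i$ so that this happens for none of them.

Each edge among $v_1,\dots,v_\nu$ is coloured either by the label of its tail or by the label of its head. One of these two digraphs has chromatic number at least $\sqrt\nu$. By the Gallai–Roy theorem it contains a directed path $P$ on $\rho\ge\sqrt\nu\ge3$ vertices. This path is a rainbow, and $c(P)$ contains the labels of all its $\rho-2$ interior vertices.

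Among the interior indices, some $i$ is blocked by at least $(\rho-3)/2$ others. Let $S'\subseteq S_i$ be the set of vertices that have the type of $v_i$ with respect to its two neighbours on $P$. Then $|S'|\ge n_\nu/(16\nu^3l)$.

Split $S'$ according to the values of $h_a^S$ for $a\in c(P)$. Because of the blocking, this gives at most
$$l^{\rho-1}(1-1/l)^{(\rho-3)/2}$$
parts, each of them $c(P)$-free. Any rainbow inside one part can be substituted for $v_i$ in $P$, and the result is a rainbow. Hence each part has at most $\tau(d-\rho+1)\le Kl^{d-\rho+1}$ vertices. This proves (7).

For $\nu>l^3$ we have $l\le\nu^{1/3}$, so (7) gives
$$n_\nu\le16\sqrt e\,\nu^6e^{-\nu^{1/6}/2}\cdot Kl^{d-6}.$$
The series $\sum_\nu\nu^6e^{-\nu^{1/6}/2}$ converges. So if $\Lambda$ is large in terms of $\sigma$, then $\sum_{\nu>\Lambda l^3}n_\nu\le|S|/2$. The $\Lambda l^3$ largest classes then cover at least half of $S$. ∎

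**Proposition 5.2.** *For every $\delta>0$ there is $\gamma>0$, depending only on $\delta$, with the following property. Let $K>0$, suppose $\tau(j)\le Kl^j$ for all $j<d$, and suppose $T$ has $n\ge\max\{n_0,\delta Kl^d\}$ vertices. Then, possibly after reversing all edges, one of the following holds.*

*(i) For some colour $a$, at least $\gamma n$ vertices each have at least $\gamma n$ outgoing $a$-edges.*

*(ii) There is a $(2,3)$-frame of rank $0$ with $U=\emptyset$, $|X|\ge\gamma l^{-9}n$ and $|Y|\ge\gamma n$. Moreover, there are vertices $p,q$ and a set $Z$ with $|Z|\ge\gamma n$ such that $xp$, $pz$, $z'q$, $qy$ are edges of four distinct colours whenever $x\in X$, $z,z'\in Z$ and $y\in Y$.*

*Proof.* By double counting, at least $\binom n{10}/\binom{n_0}{10}$ sets of $10$ vertices are canonical. So, for an absolute constant $\gamma_0>0$, at least $\gamma_0n^{10}$ of them have the same canonical type.

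Suppose this type is monochromatic, and let $e_a$ be the number of $a$-edges. Considering the first four vertices of each set gives $\sum_ae_a^2\ge\gamma_0n^4$. Hence $e_a\ge\gamma_0n^2$ for some $a$, and (i) holds for any $\gamma\le\gamma_0/2$.

Otherwise, reversing all edges if necessary, there are at least $\gamma_0n^{10}$ transitive tuples
$$(x,p,z,q_1,\dots,q_6,y),$$
with edges directed from left to right, in which edges with different tails have different colours. Fix $p,q_1,\dots,q_6$ so that at least $\gamma_0n^3$ triples $(x,z,y)$ complete such a tuple. Put $q=q_1$ and $F_0=\{c(pq_i):1\le i\le6\}$.

Assign the colours independently and uniformly to four classes, and put $\gamma_1=4^{-4}\gamma_0$. For some assignment, at least $\gamma_1n^3$ of these triples have $c(xp),c(pz),c(zq),c(qy)$ in classes $1,2,3,4$ respectively. Let $X_0,Z,Y_0$ be the three projections of this set of triples. Each has size at least $\gamma_1n$, and they have the four-colour property in (ii). In addition:

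* for $x\in X_0$, the colour $b(x):=c(xp)$ is not in $F_0$;
* for $y\in Y_0$, the six colours $c(q_iy)$ are distinct and not in $F_0$.

It remains to find a frame with $X\subseteq X_0$ and $Y\subseteq Y_0$. We take $o=p$ and $A=B=U=\emptyset$.

**Left links.** By (L2), choose an $F_0$-free set $X_1\subseteq X_0$ with $|X_1|\ge\gamma_1l^{-6}n$. Call $x\in X_1$ *flexible* if there is an edge $xx'$ in $X_1$ such that $b(x)$, $c(xx')$ and $b(x')$ are distinct.

If at least half of $X_1$ is flexible, let $X_2$ be the set of flexible vertices. Give each $x\in X_2$ the links $xp$ and $xx'p$, and put $F=F_0$.

Otherwise, Lemma 5.1 applies to the non-flexible vertices with $\sigma=\gamma_1\delta/2$. It gives a set $X_2\subseteq X_1$, with $|X_2|\ge|X_1|/(4\Lambda l^3)$, on which $b$ has a constant value $b_0$. Give each $x\in X_2$ two copies of the link $xp$, and put $F=F_0\cup\{b_0\}$.

In both cases the left links satisfy (F2). The two links of a vertex use at most three colours in total, none of them in $F_0$.

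**Right links.** Assign the colours afresh to two classes, independently and uniformly. Let $X$ be the set of $x\in X_2$ whose links use only colours of the first class. Let $Y$ be the set of $y\in Y_0$ for which at least three of the colours $c(q_iy)$ are in the second class.

For any $(x,y)\in X_2\times Y_0$, at least three of the colours $c(q_iy)$ do not appear on the links of $x$. So $(x,y)\in X\times Y$ with probability at least $2^{-6}$. Fix an assignment with $|X|\ge|X_2|/64$ and $|Y|\ge|Y_0|/64$.

Give each $y\in Y$ three links $pq_iy$ with $c(q_iy)$ in the second class. These satisfy (F2) and share no colour with any left link. Thus (ii) holds for any $\gamma\le\gamma_1/(256\Lambda)$. ∎

## 6. Proofs of Theorems 1 and 3

**Proposition 6.1.** *For every $\delta>0$ there is $L_\delta$ such that the following holds for all $l\ge L_\delta$ and $d\ge1$. Suppose $\tau(j)\le2l^j$ for all $j<d$. If $T$ has $n\ge\delta l^d$ vertices and no $(d+1)$-rainbow, then $T$ has a $C$-coloured set of more than $18l^{d-1}$ vertices, for some set $C$ of $d$ colours.*

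*Proof.* Let $\gamma$ be given by Proposition 5.2 for $\delta/2$. Take $L_\delta$ so large that every $l\ge L_\delta$ satisfies
$$l\ge2\eta^{-10},\qquad \delta l\ge n_0,\qquad \gamma\delta l>18,\qquad(\gamma\delta)^{11}l>1.$$
None of these conditions involves $d$. Apply Proposition 5.2 with $K=2$. Reversing all edges does not affect the conclusion we want.

**Case (i).** By (L2), the vertices with at least $\gamma n$ outgoing $a$-edges include an $a$-free set of size at least $\gamma n/l>2l^{d-2}\ge\tau(d-2)$. This set contains a $(d-1)$-rainbow $P$, ending at $x$ say. Put $C=c(P)\cup\{a\}$. A $C$-rainbow ends at the head of every $a$-edge leaving $x$. So these heads form a $C$-coloured set, of size at least $\gamma n>18l^{d-1}$.

**Case (ii).** Discard one right link of each vertex of $Y$ to get a $(2,2)$-frame. Use the weights $\xi=1$ and $\zeta=10$. The potential is
$$|X||Y|^{10}\ge(\gamma\delta)^{11}l^{11d-9}>l^{11d-10}.\tag{8}$$

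Run the following process. Apply Lemma 4.1(b) whenever possible. When it is not possible, every colour $a$ satisfies $|I_a(X)|<\eta|X|$ and $|O_a(Y)|<\eta|Y|$. Then each vertex of $X$ has at most $\eta|X|$ outgoing edges of any one colour inside $X$, so $X$ is scattered. Dually, so is $Y$. In this situation, if $|X|\ge2$ or $|Y|\ge2$, apply Lemma 4.2 or its dual.

Each step increases the rank, and the rank never exceeds $d$. So the process ends, with $X=\{x\}$ and $Y=\{y\}$ say. If the final rank is $r$, the final potential is $l^{11r}\le l^{11d}$.

The potential never decreases, and Lemma 4.2 multiplies it by at least $l^{10}$. By (8), neither that lemma nor its dual was ever used. Hence $|A\cup B|=r$. Also $11r>11d-10$, so $r=d$. Put $C=A\cup B$.

By (5), every rainbow from $x$ to $y$ uses only colours of $C$. Let $zz'$ be an edge inside $Z$. The walks $xpzqy$ and $xpz'qy$ are rainbows. So the four distinct colours of $xp$, $pz$, $z'q$ and $qy$ all lie in $C$. If $c(zz')\notin C$, then $xpzz'qy$ would be a rainbow from $x$ to $y$ with a colour outside $C$, which is impossible. Thus $Z$ is $C$-coloured, and $|Z|\ge\gamma n>18l^{d-1}$. ∎

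**Proof of Theorem 1.** Let $l\ge l_0:=L_1$ and write $d=k-1$. We first prove by induction on $d$ that
$$\tau(d)\le l^d+l^{d-1}+\dots+1\le2l^d.\tag{9}$$
This holds for $d=0$. Let $d\ge1$, and let $T$ have $n>l^d$ vertices and no $(d+1)$-rainbow. By the induction hypothesis, Proposition 6.1 and Corollary 3.3 apply. After deleting at most $\tau(d-1)$ vertices we are left with a $C$-coloured set, where $|C|=d$. By (L2), $n\le l^d+\tau(d-1)$. This proves (9).

Now suppose that such a $T$ is transitive. Take $u$ from Corollary 3.3. Let $Y$ be the set of out-neighbours of $u$, and let $X$ be the set of all other vertices. Both sets are $C$-coloured, and all edges between them go from $X$ to $Y$. Lemma 3.4 gives a $(d+1)$-rainbow, a contradiction. Hence $f(l,d+1)\le l^d$. This matches the lower bound, and the case $d=0$ is trivial. ∎

**Proof of Theorem 3.** Take $l_\delta=\max\{l_0,L_\delta\}$ and $d=k-1$. By (9), Proposition 6.1 and Corollary 3.3 apply, and $\tau(d-1)\le2l^{k-2}$. ∎

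## 7. Proof of Theorem 2

For $l\ge l_0$ we have (9), and $f(l,k)=l^{k-1}$ for $l\le2$ by [5]. So it suffices to show that $\tau(d)/l^d$ is bounded in $d$ for each fixed $l\ge3$.

Suppose not. Then there are values of $d$ for which $K:=\tau(d)/l^d$ is arbitrarily large and $\tau(j)\le Kl^j$ for all $j\le d$. Take such a $d$ with $K\ge n_0$. Let $T$ have $n=Kl^d$ vertices and no $(d+1)$-rainbow. We will bound $K$ in terms of $l$ alone.

**A product bound.** Let $P$ be a longest rainbow in a nonempty set $X$. Suppose that $Y$ is a vertex set and $j$ is an integer such that every rainbow in $Y$ avoiding $c(P)$ has length at most $j-|P|$. Then $|X|\le Kl^{|P|}$. By (L2) and (2),
$$|Y|\le l^{|P|}\,l^{2(j-|P|)+1}.$$
Hence
$$|X||Y|\le Kl^{2j+1}.\tag{10}$$
The right-hand side is linear in $K$. We will find $X$, $Y$ and $j$ for which $|X||Y|/l^{2j}$ is at least a constant times $K^2$. Apply Proposition 5.2 with $\delta=1$.

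**Case (i).** Let $X$ be an $a$-free set of at least $\gamma n/l$ vertices, each with at least $\gamma n$ outgoing $a$-edges. Let $P$ be a longest rainbow in $X$, ending at $x$. Let $Y$ be an $a$-free set of at least $\gamma n/l$ heads of $a$-edges leaving $x$. Then (10) applies with $j=d-1$. It gives $\gamma^2K^2l^{2d-2}\le Kl^{2d-1}$, so $K\le l/\gamma^2$.

**Case (ii).** Use the weights $\xi=\zeta=1$. Pass to $F$-free subsets of $X$ and $Y$ by (L2), and add $F$ to $U$. We obtain a $(2,3)$-frame with $F\subseteq U$ and potential at least $\gamma^2l^{-23}n^2$. We now remove all loose colours, first on the left and then on the right.

*The left side.* Apply Lemma 4.1(a) and Lemma 4.2 for as long as either is possible, without using the dual of Lemma 4.2. This ends because the rank is at most $d$. At the end, either $|X|=1$ or $X$ is not scattered.

* If $|X|=1$, keep one left link, and let $W$ be its set of loose colours. Keep any two right links of each $y\in Y$.
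* If $X$ is not scattered, then some $v\in X$ has more than $\eta|X|$ incoming edges of one colour $a$ inside $X$. Indeed, otherwise both bounds in the definition of scattered would hold. Since $a\notin U$ and $F\subseteq U$, condition (F2) shows that $a$ appears on at most one entry of each list. Choose a left link $P$ of $v$ that avoids $a$. Replace $X$ by the set of tails $w$ of these incoming edges, and give each $w$ the single link $wP$. For each $y\in Y$, keep two right links that avoid $a$. Let $W$ consist of $a$ and the loose colours of $P$.

In both cases $|W|\le3$. Pass to $W$-free subsets of $X$ and $Y$, and add $W$ to $U$. The result is a $(1,2)$-frame whose left links have no loose colours. The potential has been multiplied by at least $\eta l^{-6}$.

*The right side.* Apply the dual procedure. It needs only the two right links that each vertex of $Y$ still has. This time no left link is discarded: all their colours are in $U$, so they automatically avoid the colour $a$.

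We arrive at a $(1,1)$-frame, of rank $r$ say, in which all colours of all links lie in $U$, and
$$l^{2r}|X||Y|\ge\eta^2\gamma^2l^{-35}n^2.\tag{11}$$

Let $P$ be a rainbow in $X$ and $Q$ a rainbow in $Y$, with disjoint colour sets. Both avoid $U$. Join them using the left link of the last vertex of $P$ and the right link of the first vertex of $Q$. The result is a rainbow from $X$ to $Y$, so (5) and (F3) give $r+|P|+|Q|\le d$.

Therefore (10) applies with $j=d-r$. Together with (11), it gives
$$\eta^2\gamma^2K^2l^{2d-35}\le Kl^{2d+1},$$
so $K\le l^{36}/(\eta\gamma)^2$.

In both cases $K$ is bounded in terms of $l$ alone. This contradiction proves Theorem 2. ∎

## References

[1] P. Erdős and R. Rado, *A combinatorial theorem*, J. London Math. Soc. 25 (1950), 249–255.

[2] T. Gallai, *On directed paths and circuits*, in Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 115–118.

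[3] A. Girão, F. Illingworth, L. Michel, M. Savery and A. Scott, *Flashes and rainbows in tournaments*, arXiv:2305.13422 (2023).

[4] T. Jiang and D. Mubayi, *New upper bounds for a canonical Ramsey problem*, Combinatorica 20 (2000), 141–146.

[5] H. Lefmann, V. Rödl and R. Thomas, *Monochromatic vs multicolored paths*, Graphs Combin. 8 (1992), 323–332.

[6] L. Rédei, *Ein kombinatorischer Satz*, Acta Litt. Sci. Szeged 7 (1934), 39–43.

[7] B. Roy, *Nombre chromatique et plus longs chemins d'un graphe*, Rev. Française Informat. Recherche Opérationnelle 1 (1967), 129–132.
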